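\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{keylemma}[theorem]{Key lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\cor}{cor}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\NS}{NS}

\title{On zero-cycles on K3 surfaces over $\C((t))$}
\author{Claude}
\date{Autonomous unpublished manuscript}

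\begin{document}
\begin{abstract}
We classify the groups which occur as the Chow group of zero-cycles of degree zero, modulo its maximal divisible subgroup, on a K3 surface over $\C((t))$ with arbitrary reduction. There are exactly $25$ of them. In the semistable case this quotient vanishes by a theorem of Esnault and Wittenberg. It follows that the $\ell$-adic cycle class map on zero-cycles is injective for all K3 surfaces over $\C((t))$ if and only if $\ell\geq 11$. We also confirm a guess of Esnault and Wittenberg on diagonal surfaces.
\end{abstract}

\maketitle

\section{Introduction}
Let $K=\C((t))$ and let $X$ be a smooth, projective and geometrically connected surface over $K$. Let $A_0(X)\subset CH_0(X)$ be the subgroup of classes of degree zero. By a theorem of Saito and Sato \cite{SS}, $A_0(X)$ is the direct sum of a divisible group and a finite group. We denote this finite group by $\Phi(X)$. If $X$ is geometrically simply connected, then the $\ell$-primary part of $\Phi(X)$ is the kernel of the cycle class map
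\begin{equation}\label{cyc}
\varprojlim_r CH_0(X)/\ell^r\rightarrow H^4_{\text{\'et}}(X,\Z_\ell(2))
\end{equation}
(see \cite[Rem. 2.3(iii)]{EW}).

Esnault and Wittenberg prove that $\Phi(X)=0$ for simply connected surfaces of geometric genus zero \cite[Thm. 2]{EW} and for K3 surfaces with semistable reduction \cite[Thm. 3]{EW}. They also construct a simply connected surface with $\Phi(X)\neq 0$ \cite[Thm. 4]{EW}. For K3 surfaces without semistable reduction they compute two examples, and in both of them $\Phi(X)$ vanishes \cite[Ex. 2.8, 2.9]{EW}. Their work leaves the general case open:
\begin{question}\label{q}
Is (\ref{cyc}) injective for every K3 surface over $K$? If not, what can its kernel be?
\end{question}
We answer both parts of this question.
\begin{theorem}\label{mt}
A finite abelian group is isomorphic to $\Phi(X)$ for some K3 surface $X$ over $\C((t))$ if and only if it is isomorphic to a subgroup of one of the groups
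$$(\Z/2)^6,\quad (\Z/3)^4,\quad (\Z/2)^2\oplus(\Z/4)^2,\quad (\Z/5)^2,\quad (\Z/6)^2,\quad \Z/7.$$
\end{theorem}
Counting the trivial group, there are $25$ such groups, and the largest has order $81$. For the cycle class map we obtain:
\begin{corollary}\label{cormt}
Let $\ell$ be a prime. The map (\ref{cyc}) is injective for all K3 surfaces over $\C((t))$ if and only if $\ell\geq 11$.
\end{corollary}
The same method confirms the guess made in \cite[Ex. 2.9]{EW}, where the following statement is proved for $n\leq 4$ and for $n$ prime to $6$.
\begin{theorem}\label{diag}
For every $n\geq 1$, the surface $X\subset\mathbb{P}^3_K$ defined by
$x_0^n+tx_1^n+t^2x_2^n+t^3x_3^n=0$
has divisible $A_0(X)$.
\end{theorem}
As in \cite{EW}, the starting point is the restriction isomorphism of Saito and Sato, which expresses $\Phi(X)$ in terms of the special fibre of a model. We identify $\Phi(X)$ with the cokernel of a specialisation map on homology. This is close to the integral version of the local invariant cycle theorem, for which see \cite{FS} and \cite{AGZ}. We then descend from a semistable model over a finite extension of $K$. The Galois group need not act regularly on a Kulikov model (see \cite[Ex. 5.3.5]{HN}), so we use only birational invariants of the components of the special fibre. The groups in theorem \ref{mt} come from twists of constant K3 surfaces by symplectic automorphisms, and they are the discriminant groups of lattices studied by Nikulin \cite{Ni}. Twists of this kind are also used in \cite{CTV}, in connection with the integral Hodge conjecture. Theorem \ref{mt} is proved in section \ref{main} and theorem \ref{diag} in section \ref{remarks}.

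\section{Main result}\label{main}
Homology and cohomology of complex spaces are taken with coefficients in $\Z$. By a \emph{degeneration} we mean a proper holomorphic map $\cX\rightarrow\Delta$ from a connected complex threefold without singularities onto a disc, which is smooth with simply connected fibres $X_t$ over $\Delta^*=\Delta\setminus\{0\}$ and bimeromorphic over $\Delta$ to a projective morphism. We shrink $\Delta$ whenever this is convenient. In particular, the inclusion of the special fibre $X_0$ in $\cX$ is a homotopy equivalence. A \emph{model} of $\cX$ is a degeneration which is bimeromorphic to $\cX$ and agrees with it over $\Delta^*$. We say that $\cX$ is \emph{snc} if the support of $X_0$ is a simple normal crossings divisor. Its components are then smooth Moishezon surfaces, hence projective.

Let $\cX$ be an snc degeneration, or a regular projective snc model of $X$ over $\C[[t]]$. Write $X_0=\sum_{i\in I}m_iD_i$ and set
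$$\Phi(\cX)=\Big\{(a_i)\in\Z^I:\sum m_ia_i=0\Big\}\Big/\big\langle (C\cdot D_i)_{i\in I}: C\subset X_0 \text{ a curve}\big\rangle .$$
If $\cX$ is projective, this group is finite. Indeed, for $H$ very ample, the matrix $(H\cdot D_i\cdot D_j)$ has corank one by Zariski's lemma, and its rows are relations. The completion of a projective degeneration is a model over $\C[[t]]$ with the same group.

The first lemma is essentially contained in \cite[Sec. 2]{EW}.
\begin{lemma}\label{ss}
Let $\cX$ be a regular projective snc model of $X$ over $\C[[t]]$. Then $\Phi(X)\cong\Phi(\cX)$. If $X$ is a K3 surface, there is a projective snc degeneration of K3 surfaces with the same group.
\end{lemma}
\begin{proof}
The theorem of Saito and Sato (\cite[Thm. 1.16]{SS}, see also Bloch's appendix to \cite{EW}) says that intersection with the $D_i$ gives an isomorphism $CH_1(\cX)/n\cong(\Z/n)^I$ for every $n\geq 1$. Let $Q$ be the quotient of $\Z^I$ by the vectors of the curves in $X_0$. By localisation we get a map $CH_0(X)\rightarrow Q$ which preserves degrees and is bijective modulo every $n$. It is surjective since $Q$ is finitely generated. Hence $A_0(X)\rightarrow\Phi(\cX)$ is surjective and bijective modulo every $n$. If $e$ is the exponent of $\Phi(\cX)$, its kernel is $eA_0(X)=neA_0(X)$ for all $n$, and so it is divisible.

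By \cite{Po}, $\C[[t]]$ is a filtered colimit of smooth $\C[t]$-algebras. Thus $\cX$ descends to a flat projective scheme over such an algebra $B$, whose fibres over $B[1/t]$ are K3 surfaces. We may assume that the $D_i$ descend to Cartier divisors which are smooth over $B/t$ and satisfy $\sum m_iD_i=\dv(t)$. Pull this family back along a holomorphic section $\Delta\rightarrow(\operatorname{Spec}B)(\C)$ through the image of the closed point. The total space is nonsingular, because each $D_i$ is a smooth Cartier divisor in it. Neither $X_0$ nor the line bundles $\cO(D_i)|_{X_0}$ have changed.
\end{proof}

For a function field $F$ over $\C$, let $H^q(F)$ be the colimit of the groups $H^q(U(\C))$ over the smooth varieties $U$ with function field $F$. This group is torsion free for $q\leq 2$: a torsion class in $H^2(U(\C))$ is the Chern class of an algebraic line bundle. A divisorial valuation $v$ gives a residue map $\partial_v$, and a finite extension gives a corestriction $\cor$. The covariance of Borel--Moore homology (see \cite{BO}) gives
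\begin{equation}\label{rescor}
\partial_v\circ\cor=\sum_{w|v}\cor\circ\,\partial_w .
\end{equation}
For a compact complex surface $Z$, possibly singular or reducible, we put
$$\tau(Z)=H_2(Z)/\langle [C]:C\subset Z\text{ a curve}\rangle .$$
If the components $Z_i$ of $Z$ are projective, then restriction and Poincar\'e duality associate to $\delta\in\tau(Z)$ classes $\delta_{Z_i}\in H^2(\C(Z_i))$. Push-forward on $\tau$ corresponds to corestriction on these classes.

\begin{lemma}\label{tau}
\begin{enumerate}
\item The map $\tau(Z)\rightarrow\bigoplus_iH^2(\C(Z_i))$ is injective with torsion free cokernel. In particular, $\tau(Z)$ is torsion free.
\item A bimeromorphic morphism of degenerations $\cX'\rightarrow\cX$ induces an isomorphism $\tau(X_0')\cong\tau(X_0)$.
\item If $\cX$ is an snc degeneration, then $\Phi(\cX)\cong\coker[H_2(X_t)\rightarrow\tau(X_0)]$. In particular, this group is finite and does not depend on the model.
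\end{enumerate}
\end{lemma}
\begin{proof}
(1) For a curve $W\subset Z$ containing the singular locus we have an exact sequence
$$H_2(W)\rightarrow H_2(Z)\rightarrow H^2(Z\setminus W)\rightarrow H_1(W).$$
The first group is generated by classes of curves and the last is torsion free. Now pass to the colimit over $W$.

(2) The map $H_2(\cX')\rightarrow H_2(\cX)$ is surjective by Poincar\'e duality. Suppose first that $\cX'$ is the blow-up of a smooth centre. Then the kernel is generated by a line in an exceptional fibre, which may be chosen in $X_0'$, and every curve in $X_0$ is the push-forward of a curve in $X_0'$. This proves (2) for such a blow-up. In general, by Hironaka's Chow lemma \cite{Hi} and principalisation, some finite sequence of such blow-ups $\cX''\rightarrow\cX$ factors through $\cX'$. Then $\tau(X_0'')\rightarrow\tau(X_0')$ is surjective and $\tau(X_0'')\rightarrow\tau(X_0)$ is bijective.

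(3) Let $\cX^*=\cX\setminus X_0$. We have $H_2(\cX,\cX^*)=H^4(X_0)=\Z^I$ and an exact sequence
$$H_2(\cX^*)\rightarrow H_2(X_0)\rightarrow\Z^I\rightarrow H_1(\cX^*),$$
whose middle map is intersection with the $D_i$. Since $H_1(X_t)=0$, the Wang sequence shows that $H_2(X_t)\rightarrow H_2(\cX^*)$ is surjective and that $H_1(\cX^*)=\Z$. The last map is then $(a_i)\mapsto\sum m_ia_i$.
\end{proof}

We next describe the effect of a base change $t=s^m$. Let $G=\mu_m$, and let $\cY$ be an snc model of the pull-back of $\cX$ such that $\Phi(\cY)=0$. The group $G$ acts bimeromorphically on $\cY$. By equivariant resolution there is an snc model $\cZ$ which dominates $\cY$ and on which $G$ acts holomorphically. We replace $\cX$ by an snc resolution of $\cZ/G$. Resolving the map $\cZ\dashrightarrow\cX$ equivariantly and using lemma \ref{tau}, we get a $G$-invariant homomorphism
$$\pi_*:\tau(Y_0)=\tau(Z_0)\rightarrow\tau(X_0).$$
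Since $H_2(X_t)$ surjects onto $\tau(Y_0)$, we have
\begin{equation}\label{descent}
\Phi(\cX)=\coker\pi_* .
\end{equation}
Let $E$ be a component of $Z_0$ with stabiliser $G_E$. It dominates a component $D$ of $X_0$ with $\C(D)=\C(E)^{G_E}$, and the components dominating $D$ are the translates of $E$. Hence
\begin{equation}\label{push}
(\pi_*\delta)_D=\sum_{g\in G/G_E}\cor\big((g^{-1}\delta)_E\big).
\end{equation}

The simplest case is that of a \emph{twist}. Let $Y$ be a simply connected smooth projective complex surface with an action of $G$. Its twist is the surface $X=(Y\times\operatorname{Spec}K(t^{1/m}))/G$ over $K$. It comes from the degeneration obtained by resolving $(Y\times\Delta)/G$, and we may take $\cY=\cZ=Y\times\Delta$.

\begin{lemma}\label{good}
Suppose that $\cY$ is smooth over $\Delta$ with special fibre $Y$, that $G$ preserves the strict transform of $Y$ in $\cZ$, and that the induced action on $Y$ is regular. Let $q:Y\rightarrow S=Y/G$ be the quotient map. Then
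$$\Phi(\cX)\cong\tau(S)/q_*\tau(Y).$$
\end{lemma}
\begin{proof}
By (\ref{descent}) and lemma \ref{tau}(1), $\Phi(\cX)$ is the torsion subgroup of the cokernel of $\tau(Z_0)\rightarrow\bigoplus_iH^2(\C(D_i))$. Every element of $\tau(Z_0)=\tau(Y)$ is represented by a class supported on the strict transform of $Y$. Therefore the image of this map lies in the summand $H^2(\C(S))$, where it equals $q_*\tau(Y)$. This subgroup has finite index in $\tau(S)$, and $H^2(\C(S))/\tau(S)$ is torsion free.
\end{proof}

Now let $G$ be a cyclic group of order $n$ acting faithfully on $Y$, and assume that only finitely many points have a nontrivial stabiliser. Let $Y^\circ$ be their complement and $S^\circ=Y^\circ/G$. Then $Y^\circ$ is simply connected and $H_2(Y^\circ)=H_2(Y)$. Since $H_2(G)=0$, the Cartan--Leray spectral sequence gives
\begin{equation}\label{free}
H_1(S^\circ)=G,\qquad q_*H_2(Y)=\operatorname{im}[H_2(S^\circ)\rightarrow H_2(S)].
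\end{equation}

This applies when $Y$ is a K3 surface and the action is symplectic. By \cite{Ni}, such actions with $n>1$ exist precisely for $n\leq 8$, the minimal resolution $\tilde S$ of $S$ is a K3 surface, and the singularities of $S$ are those in the second column of the following table.
$$\begin{array}{c|c|c|c|c}
n&\text{singularities of }S&\Phi_n&r&d\\ \hline
2&8A_1&(\Z/2)^6&14&6\\
3&6A_2&(\Z/3)^4&10&4\\
4&4A_3+2A_1&(\Z/2)^2\oplus(\Z/4)^2&8&4\\
5&4A_4&(\Z/5)^2&6&2\\
6&2A_5+2A_2+2A_1&(\Z/6)^2&6&2\\
7&3A_6&\Z/7&4&1\\
8&2A_7+A_3+A_1&\Z/2\oplus\Z/4&4&2
\end{array}$$
The last three columns define a group $\Phi_n$, an integer $r$, and the minimal number $d$ of generators of $\Phi_n$.

\begin{lemma}\label{symp}
In the symplectic case, $\Lambda=H_2(S)/\text{torsion}$ has rank $r$, and $\Lambda/q_*H_2(Y)\cong\Phi_n$. The classes of curves generate a primitive sublattice $N\subset\Lambda$, and $\tau(S)/q_*\tau(Y)$ is the quotient of $\Phi_n$ by the image of $N$.
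\end{lemma}
\begin{proof}
Let $H$ be the unimodular lattice $H_2(\tilde S)$. Let $L\subset H$ be spanned by the exceptional curves, and let $M$ be its saturation. Then $H_2(S)=H/L$ and $\Lambda=H/M$, which gives the rank. By (\ref{free}) there is an exact sequence
$$H_2(S^\circ)\rightarrow H\rightarrow L^*\rightarrow G\rightarrow 0 .$$
The image of the first map is $M^\perp$ and that of the second is $M^*$. Hence $\Lambda/q_*H_2(Y)=H/(M+M^\perp)=M^*/M$. Moreover $L^*/M^*\cong\Z/n$, and dually $M/L\cong\Z/n$. The group $L^*/L$ is killed by $n$, and $\Z/n$ is both injective and projective over itself. It follows that $L^*/L\cong M^*/M\oplus(\Z/n)^2$. Since a singularity $A_{k-1}$ contributes $\Z/k$ to $L^*/L$, we get $M^*/M\cong\Phi_n$. Finally, $\tau(S)$ is torsion free, so it equals $\Lambda/N$ and $N$ is primitive.
\end{proof}

We can now state the upper bound for an arbitrary K3 surface.
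\begin{proposition}\label{upper}
Let $X$ be a K3 surface over $K$. Then $\Phi(X)$ is a quotient of one of the groups $\Phi_n$, or cyclic of order at most $6$, or a subgroup of $(\Z/2)^2$.
\end{proposition}
When $X$ does not have potentially good reduction, the bound comes from a statement about rational surfaces.
\begin{keylemma}\label{key}
Let $E$ be a smooth projective rational surface. Let $\omega$ be a rational $2$-form on $E$ with $\dv(\omega)=A-B$, where $A$ and $B$ are effective without common components, $B$ is reduced and $A+B$ has simple normal crossings support. Assume that $\omega$ has no zeros on some smooth projective surface $V$ birational to $E$. Let $g$ be an automorphism of $E$ of finite order $k$ which preserves $\omega$ and has no fixed point on $B$. Then $k\leq 6$.
\end{keylemma}

\begin{proof}[Proof of proposition \ref{upper}]
By lemma \ref{ss} we may work with a projective degeneration $\cX$ of K3 surfaces.

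\emph{Step 1: Kulikov models.} After a base change $t=s^m$ there is a projective semistable model. Its group $\Phi$ vanishes by \cite[Thm. 3]{EW}. By the theorem of Kulikov and Persson--Pinkham (\cite{Ku}, \cite{PP}, see also \cite{FM}), for suitable $m$ there is an snc model $\cY$ with reduced special fibre and trivial canonical bundle. By lemma \ref{tau} we have $\Phi(\cY)=0$. For a component $V$ of $Y_0$, let $B_V$ be the union of the double curves on $V$. It is an anticanonical divisor, and there are three cases:
\begin{enumerate}
\item[(I)] $Y_0$ is a K3 surface.
\item[(II)] $Y_0$ is a chain. The two ends are rational and the double curves are smooth elliptic curves. Every other component $V$ is birationally ruled over an elliptic curve, and $B_V$ consists of two sections.
\item[(III)] Each $V$ is rational, each $B_V$ is a cycle of rational curves, and the dual complex of $Y_0$ is a $2$-sphere.
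\end{enumerate}

We compute $\tau(Y_0)$ in cases (II) and (III). Let $W$ be the double locus. There are exact sequences
\begin{gather*}
H_2(W)\rightarrow H_2(Y_0)\rightarrow\bigoplus_VH_2(V,B_V)\rightarrow H_1(W),\\
H_2(V)\rightarrow H_2(V,B_V)\rightarrow H_1(B_V)\rightarrow H_1(V).
\end{gather*}
Each $H_2(V)$ is generated by curves, because $p_g(V)=0$. Hence $\tau(Y_0)$ is the group of families $\gamma_V\in\ker[H_1(B_V)\rightarrow H_1(V)]$ whose sum in $H_1(W)$ is zero.

In case (II), such a family is determined by its value on one end $V$, and this value is arbitrary. With $C=B_V$ we get an isomorphism
$$\rho:\tau(Y_0)\xrightarrow{\ \sim\ }H^1(C)\subset H^1(\C(C)),\qquad\delta\mapsto\partial_C(\delta_V).$$
In case (III), such a family is a $2$-cycle for the cell decomposition of the sphere dual to the triangulation. Choosing a triple point $x$ on a double curve $C\subset V$, we get an isomorphism
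$$\rho:\tau(Y_0)\xrightarrow{\ \sim\ }\Z,\qquad\delta\mapsto\partial_x\partial_C(\delta_V).$$

\emph{Step 2: the action of $G$.} Choose $\cZ$ and $\pi_*$ as above, and let $g$ be a generator of $G=\mu_m$. Let $\eta$ be a meromorphic $3$-form on $\cY$ with divisor $-Y_0$. Then $g^*\eta=u(s)\eta$ for a meromorphic function $u$ on $\Delta$. As $g$ has finite order, $u$ is a unit and $\chi=u(0)$ is an $m$-th root of unity. Averaging over $G$, we may assume that $g^*\eta=\chi\eta$.

On $\cZ$ the form $\eta$ has at most simple poles. Its polar divisor $P\subset Z_0$ is stable under $G$. For a component $E$ of $P$, let $\omega_E$ be the residue of $\eta$. The polar divisor of $\omega_E$ is $B_E=E\cap(P-E)$. We use two standard facts about $P$.
\begin{enumerate}
\item[(a)] The dual complex $\Gamma$ of $P$ is PL homeomorphic to the dual complex of $Y_0$. This is the birational invariance proved in \cite[Prop. 11]{dFKX}. The proof there is by weak factorisation, which holds for analytic germs by \cite{AT}.
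\item[(b)] Each $E$ is a log canonical place of the snc pair $(\cY,Y_0)$, so it appears on a model obtained from $\cY$ by blowing up strata. Such blow-ups are log crepant. Hence $\omega_E$ has no zeros on a suitable smooth model of $E$.
\end{enumerate}
It follows from (a) and (b) that the description of the components and double curves in (II) and (III) also holds for $P$. In case (II), the ends of $P$ are the strict transforms of the ends of $Y_0$.

The class of $\eta$ in $H^3(\cZ\setminus Z_0,\C)$ maps to $H^4(\cZ,\cZ\setminus Z_0;\C)=H_2(Z_0,\C)$. This defines $[\eta]\in\tau(Z_0)_\C$, whose component at $E$ is a fixed nonzero multiple of the class of $\omega_E$. No proper subspace of $\tau(Z_0)_\Q$ contains $[\eta]$ in its complexification. In case (I) this is the Lefschetz theorem on $(1,1)$-classes. In case (II), $\rho([\eta])$ is the class of a nonzero holomorphic $1$-form on $C$. In case (III), $\rho([\eta])$ is a nonzero number.

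Suppose that $\chi\neq 1$. Then $\sum_{h\in G}h$ kills $[\eta]$, hence all of $\tau(Z_0)$. Since $\pi_*$ is $G$-invariant with finite cokernel and $\tau(X_0)$ is torsion free, we get $\tau(X_0)=0$ and $\Phi(\cX)=0$.

From now on we assume that $\chi=1$. Then $g-1$ kills $[\eta]$, so $G$ acts trivially on $\tau(Z_0)$. We will use the following consequence of (\ref{descent}):
\begin{enumerate}
\item[$(*)$] Let $\bar\rho$ be a homomorphism on $\tau(X_0)$ such that $\bar\rho\,\pi_*$ is injective. Then $\bar\rho$ is injective, and $\Phi(\cX)$ embeds in the torsion subgroup of $\coker(\bar\rho\,\pi_*)$.
\end{enumerate}

\emph{Step 3: case} (I). Here $P$ is the strict transform of $Y_0$. Thus $G$ acts birationally, hence regularly, on the K3 surface $Y_0$. The action is symplectic because $\chi=1$. By lemmas \ref{good} and \ref{symp}, $\Phi(\cX)$ is zero or a quotient of some $\Phi_n$.

\emph{Step 4: case} (II). Write $P=E_0\cup\dots\cup E_e$ and $C_i=E_{i-1}\cap E_i$, where $E_0$ is the strict transform of the chosen end. Thus $C_1=C$. Let $D$ be the component of $X_0$ below $E_0$, and let $\bar C=C/G_{E_0}$. The curve $C$ induces a divisorial valuation on $\C(D)$ with residue field $\C(\bar C)$. Define
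$$\bar\rho:\tau(X_0)\rightarrow H^1(\C(\bar C)),\qquad\gamma\mapsto\partial_{\bar C}(\gamma_D).$$
By (\ref{rescor}) and (\ref{push}) we have $\bar\rho\,\pi_*=[G:G_{E_0}]\cdot\cor\circ\rho$. Note that $H^1(\C(\bar C))/H^1(\bar C)$ is torsion free.

Suppose that $g$ preserves $E_0$. Then it preserves the residue of $\omega_{E_0}$ along $C$, so it acts on $C$ by a translation, of order $n$ say. The cokernel of $H_1(C)\rightarrow H_1(\bar C)$ is $\Z/n$, so $\Phi(\cX)\subset\Z/n$ by $(*)$. If $n>1$, then $g$ has no fixed point on $B_{E_0}=C$, and key lemma \ref{key} gives $n\leq 6$.

Suppose that $g$ reverses the chain. Let $\theta_i$ be the residue of $\omega_{E_{i-1}}$ along $C_i$. The residue of $\omega_{E_i}$ along $C_i$ is then $-\theta_i$. The rulings of the intermediate components identify the curves $C_i$ with one another, and by the residue theorem they identify the forms $\theta_i$. Let $\iota:C_e\rightarrow C_1$ be the resulting isomorphism and put $\sigma=\iota\circ g|_C$. Since $g$ respects the rulings, $\sigma^2=g^2|_C$. From $g^*\omega_{E_e}=\omega_{E_0}$ we get $\sigma^*\theta_1=-\theta_1$. Thus $\sigma$ is an involution of the elliptic curve $C$, and $G_{E_0}=\langle g^2\rangle$ acts trivially on $C$. Therefore $\bar\rho\,\pi_*=2\rho$, and $\Phi(\cX)\subset(\Z/2)^2$ by $(*)$.

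\emph{Step 5: case} (III). The iterated residues of $\eta$ at the triple points of $P$ form a nonzero $G$-invariant $2$-cycle on the sphere $\Gamma$. Hence $g$ preserves the orientation of $\Gamma$. By the Lefschetz fixed point theorem it preserves a stratum of $P$. After blowing up this stratum in $\cZ$, we may assume that $g$ preserves a component $E$ of $P$.

Let $G_0$ be the kernel of the action on $\Gamma$ and let $n=[G:G_0]$. Consider an element of $G$ which fixes a vertex and preserves an edge or a triangle containing it. Since it preserves the orientation, it fixes a triangle pointwise, and so it lies in $G_0$. If $n>1$, it follows that $g$ preserves no component and no node of $B_E$, so it has no fixed point on $B_E$. It also follows that $n$ divides the order of $g$ on $E$. By key lemma \ref{key} we have $n\leq 6$.

The strict transforms of the flag $x\in C\subset V$ of step 1 form a flag of strata of $P$, since the iterated residue of $\eta$ along it is nonzero. The $G$-orbit of this flag has $n$ elements. The flag induces a flag of valuations $(\bar C,\bar x)$ on the function field of the component $D$ of $X_0$ below $V$. Put $\bar\rho(\gamma)=\partial_{\bar x}\partial_{\bar C}(\gamma_D)$. By (\ref{rescor}) and (\ref{push}), $\bar\rho\,\pi_*(\delta)$ is the sum of the iterated residues of $\delta$ along the $n$ flags in the orbit. Each of them equals $\rho(\delta)$, because $G$ acts trivially on $\tau(Z_0)$. So $\bar\rho\,\pi_*=n\rho$, and $\Phi(\cX)\subset\Z/n$ by $(*)$.
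\end{proof}

\begin{proof}[Proof of key lemma \ref{key}]
We first reduce to the case $A=0$. Choose a smooth surface with birational morphisms $\mu$ to $E$ and $\nu$ to $V$. At each point of $A$ the divisor $B$ is smooth or empty, so the discrepancies of $(E,B)$ over such a point are nonnegative. Hence $\omega$ vanishes along every component of $\mu^{-1}(A)$. These components are therefore contracted by $\nu$. It follows that the intersection form on the support of $A$ is negative definite.

If $A\neq 0$, some component $F$ of $A$ satisfies $A\cdot F<0$. Then $K_E\cdot F=A\cdot F-B\cdot F<0$ and $F^2<0$. So $F$ is a $(-1)$-curve and $B\cdot F=0$. By negative definiteness, its distinct translates under $g$ are disjoint, and we contract them. This does not change a neighbourhood of $B$, and the image of $A$ still has negative definite support. Repeating the argument, we reach $A=0$.

We now use the averaging argument which Mukai applies to K3 surfaces in \cite{Mu}. Let $k\geq 2$. The form $\omega$ is nondegenerate at every fixed point $x$ of $g$. Thus the eigenvalues of $g$ at $x$ are $\zeta_x$ and $\zeta_x^{-1}$, where $\zeta_x$ is a primitive $k$-th root of unity, and the fixed points are isolated. Let $f$ be their number. For $a$ prime to $k$, the automorphism $g^a$ has the same fixed points. Since $E$ is rational, the holomorphic Lefschetz formula gives
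\begin{equation}\label{lef}
\sum_x|1-\zeta_x^a|^{-2}=1 .
\end{equation}
The sum of $|1-\zeta|^{-2}$ over all $k$-th roots of unity $\zeta\neq 1$ is $(k^2-1)/12$. By M\"obius inversion, the sum over the primitive ones is $\frac{k^2}{12}\prod_{p|k}(1-p^{-2})$. Summing (\ref{lef}) over $a\in(\Z/k)^\times$ we get
$$f\cdot k\prod_{p|k}(1+p^{-1})=12 .$$
If $k\geq 7$, this forces $f=1$. But then (\ref{lef}) says that $|1-\zeta_x|=1$, which means that $k=6$, a contradiction.
\end{proof}

It remains to construct examples.
\begin{proposition}\label{lower}
Let $2\leq n\leq 7$. Every quotient of $\Phi_n$ is isomorphic to $\Phi(X)$ for the twist $X$ of a projective K3 surface by a symplectic automorphism of order $n$.
\end{proposition}
\begin{proof}
Start with any K3 surface $Y$ with such an automorphism, generating a group $G$. We use the notation of lemma \ref{symp} and identify $\Lambda_\Q$ with $H^2(Y,\Q)^G$. This space has signature $(3,r-3)$ and contains, over $\R$, the period plane $\Pi$ of $Y$.

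By the local Torelli theorem, every oriented positive plane $\Pi'\subset\Lambda_\R$ close to $\Pi$ is the period plane of a small deformation $Y'$ of $Y$ which is fixed by $G$ in the Kuranishi space. The symplectic action extends to $Y'$, and $Y'$ is equivariantly diffeomorphic to $Y$. If $Y'$ is projective, its lattice $N$ is $\Lambda\cap\Pi'^\perp$, since $N$ is primitive and spans $\NS(Y')^G_\Q$. By lemmas \ref{good} and \ref{symp}, it suffices to realise every subgroup $B\subset\Phi_n$ as the image of $N$.

The table shows that $r\geq 2d$ and $r\geq d+3$. Choose a basis $e_1,\dots,e_r$ of $\Lambda$ such that $e_{d+1},\dots,e_r$ map to zero in $\Phi_n$. Choose $b_1,\dots,b_d$ in the span of $e_1,\dots,e_d$ whose images generate $B$. Then the vectors $b_i+e_{d+i}$ span a primitive sublattice $N_0$ of rank $d$ with image $B$.

Let $W_0\subset\Pi^\perp$ be a real subspace of signature $(1,d-1)$. Let $W\subset\Lambda_\Q$ be a subspace of dimension $d$ which is close to $W_0$ and meets $N_0$ trivially. There is an endomorphism $\nu$ of $\Lambda$ with image in $W$ which vanishes on $W$ and is injective on $N_0$. For $j\in\Z$, the map $1+jn\nu$ is an automorphism of $\Lambda$ which is the identity modulo $n$. Hence $N_j=(1+jn\nu)N_0$ is primitive and has image $B$ in $\Phi_n$. As $j\rightarrow\infty$, the space $(N_j)_\R$ tends to $W_\R$.

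For large $j$, the lattice $N_j$ therefore has signature $(1,d-1)$, and its orthogonal complement contains positive planes close to $\Pi$. A very general such plane $\Pi'$ satisfies $\Lambda\cap\Pi'^\perp=N_j$. The corresponding surface $Y'$ is projective, because $N_j$ contains a class of positive square.
\end{proof}

\begin{proof}[Proof of theorem \ref{mt} and corollary \ref{cormt}]
The six groups in the theorem are $\Phi_2,\dots,\Phi_7$. The subgroups and the quotients of a finite abelian group have the same isomorphism classes, so all their subgroups occur by proposition \ref{lower}. Conversely, $\Phi_8$, $(\Z/2)^2$ and the cyclic groups of order at most $6$ all embed in one of these six groups, and we conclude by proposition \ref{upper}. The primes which divide the order of one of them are $2,3,5$ and $7$, which gives the corollary.
\end{proof}

\section{Remarks on twisted hypersurfaces}\label{remarks}
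Lemma \ref{good} holds for the twist of any simply connected surface. Here we apply it to two families of surfaces in $\mathbb{P}^3_K$.

\begin{proof}[Proof of theorem \ref{diag}]
Let $Y\subset\mathbb{P}^3_\C$ be the Fermat surface $\sum x_i^n=0$ and let $\zeta$ be a primitive $n$-th root of unity. Then $X$ is the twist of $Y$ by the group $G$ generated by
$$g(x_0:x_1:x_2:x_3)=(x_0:\zeta x_1:\zeta^2x_2:\zeta^3x_3).$$
The points with a nontrivial stabiliser are the following, where $\gamma^n=-1$.
\begin{enumerate}
\item If $2\mid n$, the points $(1:0:\gamma:0)$ and $(0:1:0:\gamma)$ have a stabiliser of order $2$. Each of the two types forms two orbits, distinguished by $\gamma^{n/2}$.
\item If $3\mid n$, the points $(1:0:0:\gamma)$ have a stabiliser of order $3$. They form three orbits, distinguished by $\gamma^{n/3}$.
\end{enumerate}
Let $x$ run over the singular points of $S=Y/G$, and let $G_x$ be the corresponding stabiliser. It is the first homology group of the link of $x$. By (\ref{free}) and the homology sequence of the pair $(S,S^\circ)$ we have
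$$H_2(S)/q_*H_2(Y)\cong R:=\ker\Big[\bigoplus_xG_x\rightarrow G\Big].$$
The $2$-primary part of $R$ has order $8$ in case (1), and the $3$-primary part has order $9$ in case (2). By lemma \ref{good} we have to show that the Weil divisors on $S$ generate $R$.

Poincar\'e duality on the link identifies $G_x$ with its character group. Under this identification, a Weil divisor maps to the character by which $G_x$ acts on the fibre of the corresponding $G$-linearised line bundle on $Y$. We call these characters the weights of the bundle. Every linearised line bundle comes from a Weil divisor on $S$. It therefore suffices to find three independent vectors of weights in $\mathbb{F}_2^4$ in case (1), and two in $\mathbb{F}_3^3$ in case (2).

The trivial bundle, linearised by a faithful character of $G$, has constant nonzero weights. In case (1), the bundle $\cO(1)$ has weights $(0,0,1,1)$. For one more bundle, choose $\alpha$ with $\alpha^n=-1$ and put
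$$h=\alpha\,\frac{x_0-\alpha x_1}{x_2-\alpha x_3}.$$
On $Y$ we have
$$\prod_{j=0}^{n-1}h\circ g^j=-\frac{x_0^n+x_1^n}{x_2^n+x_3^n}=1 .$$
By Hilbert's theorem 90, $h=(F\circ g)/F$ for some $F\in\C(Y)^\times$. The function $h$ is a unit on the $G$-stable open set $U=\{x_0^n+x_1^n\neq 0\}$, which contains all the points listed above. Hence the closure of $\dv(F)|_U$ is a $G$-invariant divisor on $Y$, with local equation $F$ at these points. At a point $y$ with stabiliser $\langle g^k\rangle$, where $k=n/2$ or $k=n/3$, its weight is given, up to inversion, by
$$\frac{F\circ g^k}{F}(y)=\prod_{j=0}^{k-1}h(g^jy).$$
For $y=(1:0:\gamma:0)$, and likewise for $y=(1:0:0:\gamma)$, this is $\gamma^{-k}$ times a constant which does not depend on $\gamma$. So in case (1) the first two weights of this divisor are different, and in case (2) its three weights are pairwise different. In both cases its vector of weights is independent of the previous ones.
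\end{proof}

\begin{remark}
K3 surfaces with $\Phi(X)\neq 0$ can be written down explicitly. Let $a(x_0,x_1)$ and $c(x_2,x_3)$ be binary quartic forms, and let $b$ be a form of bidegree $(2,2)$ in $(x_0,x_1)$ and $(x_2,x_3)$, all with complex coefficients. The quartic
$$X:\quad t^2a+tb+c=0$$
is the twist of the surface $Y:a+b+c=0$ by the symplectic involution which changes the signs of $x_0$ and $x_1$. For very general $a,b,c$, the group $\NS(Y)^G$ has rank one (see \cite[Sec. 3]{vGS}). By lemmas \ref{good} and \ref{symp}, $\Phi(X)$ is then the quotient of $(\Z/2)^6$ by a cyclic subgroup, so it has order at least $32$. The surface in \cite[Ex. 2.8]{EW} is the member of this family for which $Y$ is the Fermat quartic. There $Y$ has so many invariant divisor classes that $N$ surjects onto $\Phi_2$.
\end{remark}

\end{document}
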